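\documentclass{article}
\usepackage[paperwidth=7in, paperheight=10in, margin=.875in]{geometry}
\usepackage{framed}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}(\R)}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\HH}{\textbf{(H)}}

\begin{document}

\title{Non-local traffic flow as a monotone ODE:\\
a short proof of well-posedness and micro-macro limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Goatin and Rossi on existence,
uniqueness and the maximum principle for a traffic model with a discontinuous
look-ahead kernel. When cars are labelled by mass, the density bound becomes a
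convex constraint. A single inequality shows that an explicit Euler step
respects this constraint and is non-expansive, so one application of Banach's
theorem gives the solution and its bound on any time interval. A single test
function then gives uniqueness among all measure solutions. The same estimate
yields the micro-macro limit with rate $1/n$.
\end{abstract}

{\bf Keywords:} Non-local conservation laws, traffic flow, Lagrangian
coordinates, order-preserving maps, particle approximation.

{\bf AMS:} Primary: 35L65, 35F25; Secondary: 34G20, 90B20.

\section{Introduction}

This paper revisits the well-posedness theorem of Goatin and Rossi \cite{GR}
for the non-local traffic model of Blandin and Goatin \cite{BG}. Our aim is a
proof that is elementary and global in time from the start.

Several proofs of well-posedness are known. In \cite{BG,GS}, entropy solutions
are obtained from finite volume schemes and total variation bounds. In
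\cite{GR}, a short-time solution is built by compactness in the
$\infty$-Wasserstein distance $W_\infty$. The density bound is proved for a
particle system and transferred to this solution through two intermediate
approximations, after which the solution can be continued.

The route that is now standard is due to Keimer and Pflug \cite{KP17}, and was
extended to $BV$ kernels in \cite{CDKP}; see also \cite{BS,CCMS} and the recent
works \cite{ACCGK,KP26}. There one solves a fixed-point problem along
characteristics for a short time, proves a maximum principle by a separate
argument, and then iterates in time. The short-time theory covers general $BV$
kernels, also in several dimensions \cite{CCS}, and in that generality
solutions can blow up. The proof below gains its brevity by using the
monotonicity of the traffic model from the first step.

The car density $\rho=\rho(t,x)$ solves
\begin{equation}\label{e-cauchy}
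\begin{cases}
\partial_t\rho+\partial_x\big(\rho\,V[\rho(t)]\big)=0, & x\in\R,\ t>0,\\
\rho(0,x)=\rho_0(x), & x\in\R,
\end{cases}
\end{equation}
where the speed is a function of a weighted average of the traffic ahead:
\[
V[\mu](x):=v\big(A[\mu](x)\big),\qquad
A[\mu](x):=\int_{[x,x+\eta]}w(y-x)\,d\mu(y).
\]
We identify a density with the corresponding measure, and assume the following.

\begin{framed}
\noindent\HH\ \ The speed $v:[0,1]\to[0,+\infty)$ is Lipschitz and
non-increasing, with $v(1)=0$. The kernel $w:[0,\eta]\to[0,+\infty)$ is
non-increasing, with $\int_0^\eta w=1$. The datum $\rho_0\in L^\infty(\R,[0,1])$
has compact support.
\end{framed}

We extend $v$ by zero on $(1,+\infty)$ and $w$ by zero outside $[0,\eta]$. Let
$\M$ be the space of finite non-negative Borel measures on $\R$, with the
topology of weak convergence against bounded continuous functions.

\begin{definition}\label{d-weak}
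Let $B:[0,T]\times\R\to\R$ be bounded and Borel. A curve $\mu\in C^0([0,T],\M)$
is a weak solution of $\partial_t\mu+\partial_x(B\mu)=0$ if
\[
\int_0^T\!\!\int_\R(\partial_t\varphi+B\,\partial_x\varphi)\,d\mu(t)\,dt=0
\qquad\text{for all }\varphi\in C_c^\infty((0,T)\times\R).
\]
It is a weak solution of \eqref{e-cauchy} if this holds with
$B(t,x)=V[\mu(t)](x)$, and $\mu(0)=\rho_0$.
\end{definition}

Our main purpose is to prove the following theorem.

\begin{theorem}\label{t-main}
Assume \HH. For every $T>0$, problem \eqref{e-cauchy} has exactly one weak
solution on $[0,T]$. This solution is a compactly supported density, it is
Lipschitz in time for $W_\infty$, and
\[
0\le\rho(t,x)\le\|\rho_0\|_{L^\infty}\qquad
\text{for every $t\in[0,T]$ and a.e. $x\in\R$.}
\]
\end{theorem}

The proof is completed in Section \ref{s-proof}. The statement contains the main
theorem of \cite{GR}, where $\rho_0$ is also assumed $BV$ and $w$ Lipschitz on
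$[0,\eta]$. Since the solution is continuous for $W_\infty$ and unique among
weakly continuous curves, the theorem holds for any choice of Wasserstein
distance in Definition \ref{d-weak}. Competing solutions may be arbitrary
non-negative measures, whereas the uniqueness arguments for discontinuous kernels
quoted above compare bounded densities.

Several ingredients are borrowed. Labelling cars by mass is classical; see
\cite{DR} for local traffic models, \cite{DFR} for measure solutions of a related
non-local equation, and \cite{CFFT,CKR} for other non-local models in Lagrangian
form. The cumulative distribution is used in \cite{KP26} to study the local
limit. We use the observation of Crandall and Tartar \cite{CT} that an
order-preserving map commuting with constants is non-expansive, and the
classical integral formulation of an ODE on a closed convex set
\cite[Ch.~I]{Brezis}. Our key inequality, Lemma \ref{l-key}, is a quantitative
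continuum relative of the discrete maximum principle of \cite{GR}. The fact that
the non-local term can be estimated using the density bound of only one of two
measures also appears in \cite{GR}, and our test function adapts the usual proof
of finite speed of propagation. To our knowledge, Lemma \ref{l-key} and the
resulting proof are new. No result on non-local equations is assumed.

Section \ref{s-prel} collects elementary facts on cumulative distributions and
transport equations. Theorem \ref{t-main} is proved in Section \ref{s-main}. In
Section \ref{s-micro} we deduce the convergence of the particle scheme of
\cite{GR}, with a rate.

\section{Cumulative distributions and transport equations}\label{s-prel}

In this section we fix the notation and record the facts used later. Let $L>0$ be
a Lipschitz constant of $v$, and set
\[
M:=\int_\R\rho_0,\qquad R:=\|\rho_0\|_{L^\infty},\qquad a:=w(0),\qquad
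\lam:=LaR.
\]
Weak solutions conserve mass, by \eqref{e-test} below. The case $M=0$ is
therefore trivial, and we assume $M>0$, so that $\lam>0$. For $\mu,\nu\in\M$ we
write
\[
U_\mu(x):=\mu((-\infty,x]),\qquad d(\mu,\nu):=\sup_{x\in\R}|U_\mu(x)-U_\nu(x)|.
\]

\subsection{Mass coordinates}

We describe the traffic by the position $X(m)$ of the car that has mass $m$
behind it. In the Banach space of bounded functions $X:(0,M)\to\R$ with the
supremum norm $\|\cdot\|$, consider the closed convex set
\[
K:=\Big\{X\ :\ X(m')-X(m)\ge\frac{m'-m}{R}\ \text{ whenever }m\le m'\Big\}.
\]
For $X\in K$, let $\rho_X$ be the push-forward under $X$ of the Lebesgue measure
on $(0,M)$. Its cumulative distribution is $U_X(x)=|\{m:X(m)\le x\}|$. In
particular, $X\le Y$ implies $U_Y\le U_X$.

\begin{lemma}\label{l-K}
If $X\in K$, then $U_X(X(m))=m$ for all $m$, and $\rho_X$ is a compactly
supported density with $0\le\rho_X\le R$. Moreover, $\rho_0=\rho_{X_0}$ for some
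$X_0\in K$.
\end{lemma}

\begin{proof}
The identity holds because $X$ is strictly increasing, and the support is compact
because $X$ is bounded. The preimage under $X$ of an interval of length $h$ has
diameter at most $Rh$, whence $\rho_X\le R$.

Set $X_0(m):=\min\{x:U_{\rho_0}(x)=m\}$. This function is bounded since $\rho_0$
has compact support, and it lies in $K$ since $U_{\rho_0}$ is non-decreasing and
$R$-Lipschitz. Finally, $X_0(m)\le x$ is equivalent to $m\le U_{\rho_0}(x)$, so
$U_{X_0}=U_{\rho_0}$.
\end{proof}

\subsection{Convolutions with monotone kernels}

For $0<s<a$, the set $\{w>s\}$ is an interval with endpoints $0$ and some
$b(s)\in[0,\eta]$. Writing $w=\int_0^a\chi_{\{w>s\}}\,ds$, we obtain for any
density $\rho\in\M$
\begin{equation}\label{e-layer}
A[\rho](x)=\int_0^a\big(U_\rho(x+b(s))-U_\rho(x)\big)\,ds.
\end{equation}

\begin{lemma}\label{l-conv}
Let $\rho\in\M$ be a density with $\rho\le R$. Then $V[\rho]$ is
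$\lam$-Lipschitz. Moreover, if $\mu\in\M$ and $k:\R\to[0,a]$ is a function whose
sets $\{k>s\}$ are intervals, then
\begin{equation}\label{e-conv}
\Big|\int_\R k(y-x)\,d(\mu-\rho)(y)\Big|\le2a\,d(\mu,\rho)
\qquad\text{for all }x\in\R.
\end{equation}
\end{lemma}

\begin{proof}
For $x\le y$, both $U_\rho(y+b)-U_\rho(x+b)$ and $U_\rho(y)-U_\rho(x)$ lie in
$[0,R(y-x)]$. Hence $A[\rho]$ is $aR$-Lipschitz by \eqref{e-layer}, which gives
the first claim. For the second, note that $|\mu(J)-\rho(J)|\le2d(\mu,\rho)$ for
every interval $J$, with or without its endpoints. Take $J=x+\{k>s\}$ and
integrate over $s\in(0,a)$.
\end{proof}

\subsection{Test functions}

Let $\mu$ be a weak solution of $\partial_t\mu+\partial_x(B\mu)=0$, with $B$
bounded and Borel. If $\varphi\in C^1([0,T]\times\R)$ is bounded together with
its first derivatives, then for all $t\in[0,T]$
\begin{equation}\label{e-test}
\int_\R\varphi(t,\cdot)\,d\mu(t)-\int_\R\varphi(0,\cdot)\,d\mu(0)
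=\int_0^t\!\!\int_\R(\partial_t\varphi+B\,\partial_x\varphi)\,d\mu(s)\,ds.
\end{equation}
This is the usual extension of the weak formulation \cite[Sec.~8.1]{AGS}.
Indeed, mollification allows compactly supported $C^1$ test functions. A cut-off
in time produces the left-hand side, by weak continuity of $\mu$. A cut-off in
space at scale $j\to\infty$ adds an error $O(1/j)$, since $B$, $\varphi$ and the
masses $\mu(s)(\R)$ are bounded.

\section{Transport equations with monotone interaction kernels}\label{s-main}

In this section we prove Theorem \ref{t-main}. Each car should move according to
\begin{equation}\label{e-ode}
\dot X(t,m)=V[\rho_{X(t)}]\big(X(t,m)\big),\qquad X(0)=X_0,
\end{equation}
where the dot denotes the time derivative. We first solve \eqref{e-ode} in $K$.
We then compare an arbitrary measure solution with the one so obtained.

\subsection{A monotonicity inequality}

For $X\in K$, the explicit Euler step of length $1/\lam$ for \eqref{e-ode} is the
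bounded function
\[
G(X)(m):=X(m)+\frac1\lam\,V[\rho_X]\big(X(m)\big).
\]

\begin{lemma}\label{l-key}
If $X,Y\in K$ satisfy $X\le Y$, and $m\le m'$, then
\begin{equation}\label{e-key}
G(Y)(m')-G(X)(m)\ge\frac{m'-m}{R}.
\end{equation}
Consequently $G$ maps $K$ into $K$, and $\|G(X)-G(Y)\|\le\|X-Y\|$ for all
$X,Y\in K$.
\end{lemma}

\begin{proof}
Put $x:=X(m)$, $y:=Y(m')$ and $g:=y-x-(m'-m)/R$. Since $y\ge X(m')$ and $X\in K$,
we have $g\ge0$, and in particular $y\ge x$. For every $b$,
\[
U_Y(y+b)\le U_X(y+b)\le U_X(x+b)+R(y-x),
\]
while $U_Y(y)=m'$ and $U_X(x)=m$. Therefore \eqref{e-layer} gives
\[
A[\rho_Y](y)-A[\rho_X](x)\le a\big(R(y-x)-(m'-m)\big)=aRg.
\]
As $v$ is non-increasing and $L$-Lipschitz, it follows that
$V[\rho_Y](y)-V[\rho_X](x)\ge-\lam g$. Thus $G(Y)(m')-G(X)(m)\ge y-x-g$, which is
\eqref{e-key}.

Taking $X=Y$ in \eqref{e-key} shows that $G(K)\subset K$. Taking $m=m'$ shows
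that $G$ preserves order. Also $G(X+c)=G(X)+c$ for constants $c$, by translation
invariance. For arbitrary $X,Y\in K$ and $c=\|X-Y\|$, the inequalities
$Y-c\le X\le Y+c$ thus give $G(Y)-c\le G(X)\le G(Y)+c$.
\end{proof}

\subsection{Existence and maximum principle}

\begin{proposition}\label{p-ex}
For every $T>0$, equation \eqref{e-ode} has a solution $X\in C^1([0,T],K)$. The
density $\rho(t):=\rho_{X(t)}$ is a weak solution of \eqref{e-cauchy} with all
the properties listed in Theorem \ref{t-main}.
\end{proposition}

\begin{proof}
Equation \eqref{e-ode} reads $\dot X=\lam\,(G(X)-X)$, or equivalently
\begin{equation}\label{e-fix}
X(t)=e^{-\lam t}X_0+\int_0^t\lam e^{-\lam(t-s)}\,G(X(s))\,ds.
\end{equation}
Let $X\in C^0([0,T],K)$. By Lemma \ref{l-key}, the right-hand side of
\eqref{e-fix} is an average of elements of $K$, with non-negative weights of
total mass one. It belongs to $K$ because $K$ is closed and convex. So the
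right-hand side defines a map of the complete metric space $C^0([0,T],K)$ into
itself. Since $G$ is non-expansive, this map is a contraction with constant
$1-e^{-\lam T}<1$. Its fixed point $X$ is $C^1$ in time and solves \eqref{e-ode}.

By Lemma \ref{l-K}, $\rho(0)=\rho_0$, and $\rho(t)$ is a compactly supported
density with $0\le\rho(t)\le R$. Moving the mass at $X(s,m)$ to $X(t,m)$ shows
that $W_\infty(\rho(s),\rho(t))\le v(0)|t-s|$. Finally, for
$\varphi\in C_c^\infty((0,T)\times\R)$, the chain rule and \eqref{e-ode} give
\[
\int_0^T\!\!\int_\R\big(\partial_t\varphi+V[\rho(t)]\,\partial_x\varphi\big)
\,d\rho(t)\,dt
=\int_0^M\!\!\int_0^T\frac{d}{dt}\,\varphi\big(t,X(t,m)\big)\,dt\,dm=0.
\qedhere
\]
\end{proof}

\subsection{Comparison with measure solutions}

Let $X$ and $\rho$ be as in Proposition \ref{p-ex}. For uniqueness, only the case
$\eps=0$ of the next estimate is needed. The case $\eps>0$ is used in Section
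\ref{s-micro}.

\begin{proposition}\label{p-stab}
Let $\mu$ be a weak solution of $\partial_t\mu+\partial_x(B\mu)=0$ on $[0,T]$,
with mass $M$ and with $B$ bounded and Borel. Set $\delta(t):=d(\mu(t),\rho(t))$,
and assume that for some $\eps\ge0$
\begin{equation}\label{e-B}
|B(t,x)-V[\rho(t)](x)|\le2La\,(\delta(t)+\eps)\qquad\text{for all }t,x.
\end{equation}
Then $\delta(t)+\eps\le2e^{10\lam t}(\delta(0)+\eps)$ for all $t\in[0,T]$.
\end{proposition}

\begin{proof}
The number $E:=\sup_{t\in[0,T]}e^{-10\lam t}(\delta(t)+\eps)$ is finite, since
$\delta\le M$. We may assume $E>0$. Set
\[
r(t):=\frac{E}{2R}\,e^{10\lam t},\qquad\text{so that}\qquad
\delta+\eps\le2Rr,\quad\dot r=10\lam r.
\]
Fix $m\in(0,M)$. We show that the two edges of the strip $|x-X(t,m)|\le r(t)$
move outwards too fast for $\mu$ to overtake them. In this strip, \eqref{e-ode},
\eqref{e-B} and the $\lam$-Lipschitz continuity of $V[\rho(t)]$ give
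\[
|B(t,x)-\dot X(t,m)|\le4\lam r+\lam r=\dot r/2.
\]
Choose a smooth non-decreasing $\theta$ with $\theta=0$ on $(-\infty,1/2]$ and
$\theta=1$ on $[1,+\infty)$. For either sign, let
\[
\varphi:=\theta(z),\qquad z:=\pm\frac{x-X(t,m)}{r(t)}.
\]
Since $\theta'(z)$ vanishes unless $1/2\le z\le1$, we have
\[
\partial_t\varphi+B\,\partial_x\varphi
=\frac{\theta'(z)}{r}\Big(\pm(B-\dot X)-z\dot r\Big)\le0.
\]
By \eqref{e-test}, the $\mu(t)$-measure of $\{z\ge1\}$ is at most the
$\mu(0)$-measure of $\{z>0\}$. As $|U_{\mu(0)}(X_0(m))-m|\le\delta(0)$, the two
choices of sign yield
\begin{equation}\label{e-trap}
\begin{aligned}
U_{\mu(t)}\big(X(t,m)+r(t)\big)&\ge m-\delta(0),\\
U_{\mu(t)}\big(X(t,m)-r(t)\big)&\le m+\delta(0).
\end{aligned}
\end{equation}

Now fix $t$ and $x$, and write $U=U_{\rho(t)}$ and $r=r(t)$. If
$U(x)+Rr<m<M$, then $U(X(t,m))=m>U(x+r)$. Hence $x<X(t,m)-r$, and
\eqref{e-trap} gives $U_{\mu(t)}(x)\le m+\delta(0)$. Taking the infimum over such
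$m$, we get
\[
U_{\mu(t)}(x)\le U(x)+Rr+\delta(0).
\]
If there is no such $m$, this bound is trivial because $U_{\mu(t)}\le M$.
Symmetrically, $0<m<U(x)-Rr$ implies $x>X(t,m)+r$, and we get
$U_{\mu(t)}(x)\ge U(x)-Rr-\delta(0)$. Therefore
\[
\delta(t)+\eps\le\delta(0)+\eps+\tfrac12Ee^{10\lam t}.
\]
Multiplying by $e^{-10\lam t}$ and taking the supremum over $t$ gives
$E\le\delta(0)+\eps+E/2$, which is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{t-main}}\label{s-proof}

Proposition \ref{p-ex} provides a solution $\rho$ with the stated properties. Let
$\mu$ be any weak solution of \eqref{e-cauchy}. It has mass $M$, by
\eqref{e-test} with $\varphi=1$. By \eqref{e-conv} with $k=w$, the field
$B=V[\mu(t)]$ satisfies \eqref{e-B} with $\eps=0$. Since $\delta(0)=0$,
Proposition \ref{p-stab} gives $\mu=\rho$.\qed

\begin{remark}
If $\mu$ has atoms, $A[\mu]$ depends on whether the endpoints of $[x,x+\eta]$ are
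included. Estimate \eqref{e-conv} holds for each of the four conventions, and so
does Theorem \ref{t-main}.
\end{remark}

\section{Particle approximation: the micro-macro limit}\label{s-micro}

In this section we recover the second theorem of \cite{GR} from Proposition
\ref{p-stab}. As in that paper, we take $M=1$ and $w$ Lipschitz on $[0,\eta]$,
and we use the following scheme.

\begin{definition}
Let $n\ge1$ and $\ell:=(nR)^{-1}$. Let $w_\ell$ be the continuous function that
equals $w$ on $[0,\eta]$, vanishes outside $(-\ell/2,\eta+\ell/2)$, and is affine
on the two remaining intervals. Set $\mu^n(t):=\frac1n\sum_{i=1}^n\delta_{x_i(t)}$,
where $x_i(0):=\min\{x:U_{\rho_0}(x)=i/n\}$ and
\[
\dot x_n=v(0),\qquad
\dot x_i=v\Big(\frac1n\sum_{j=1}^nw_\ell(x_j-x_i)\Big)\quad\text{for }i<n.
\]
\end{definition}

This system has a Lipschitz right-hand side, hence a unique global solution.

\begin{theorem}\label{t-micro}
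Let $\rho$ be the solution of \eqref{e-cauchy}. For all $n\ge1$ and $t\ge0$,
\[
d\big(\mu^n(t),\rho(t)\big)\le\frac{5}{2n}\,e^{10\lam t}.
\]
In particular, $\mu^n(t)\rightharpoonup\rho(t)$ as $n\to\infty$.
\end{theorem}

\begin{proof}
Write $\delta(t)=d(\mu^n(t),\rho(t))$, so that $\delta(0)\le1/n$. The leader has
maximal speed, hence $x_i(t)<x_n(t)$ for $i<n$. By the chain rule, $\mu^n$ is
then a weak solution of $\partial_t\mu+\partial_x(B\mu)=0$ with
\[
B(t,x):=\begin{cases}
v\big(\int_\R w_\ell(y-x)\,d\mu^n(t)(y)\big), & x\ne x_n(t),\\
v(0), & x=x_n(t).
\end{cases}
\]
For $x\neq x_n(t)$, estimate \eqref{e-conv} with $k=w_\ell$ and the bound
$\|w_\ell-w\|_{L^1}\le a\ell/2$ give
\[
|B(t,x)-V[\rho(t)](x)|\le L\Big(2a\,\delta(t)+\frac{aR\ell}{2}\Big)
=2La\Big(\delta(t)+\frac1{4n}\Big).
\]
At $x=x_n(t)$ we have $U_{\mu^n(t)}(x)=1$, so
$0\le A[\rho(t)](x)\le a\,(1-U_{\rho(t)}(x))\le a\,\delta(t)$, and the same bound
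holds. Proposition \ref{p-stab} with $\eps=1/(4n)$ gives the estimate.
Convergence of the cumulative distributions implies weak convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCGK} D. Amadori, F. A. Chiarello, G. Cipollone, X. Gong and A. Keimer,
\emph{Systems of nonlocal conservation laws: well-posedness and the singular
limit for a nonlocal generalized Aw-Rascle-Zhang model}, arXiv:2607.15408, 2026.

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in
Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser,
2008.

\bibitem{BG} S. Blandin and P. Goatin, \emph{Well-posedness of a conservation law
with non-local flux arising in traffic flow modeling}, Numer. Math., 132 (2016),
217--241.

\bibitem{BS} A. Bressan and W. Shen, \emph{On traffic flow with nonlocal flux: a
relaxation representation}, Arch. Ration. Mech. Anal., 237 (2020), 1213--1236.

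\bibitem{Brezis} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes
de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{CFFT} I. Ciotir, R. Fayad, N. Forcadel and A. Tonnoir, \emph{A non-local
macroscopic model for traffic flow}, ESAIM Math. Model. Numer. Anal., 55 (2021),
689--711.

\bibitem{CDKP} G. M. Coclite, N. De Nitti, A. Keimer and L. Pflug, \emph{On
existence and uniqueness of weak solutions to nonlocal conservation laws with BV
kernels}, Z. Angew. Math. Phys., 73 (2022), article 241.

\bibitem{CKR} G. M. Coclite, K. H. Karlsen and N. H. Risebro, \emph{A nonlocal
Lagrangian traffic flow model and the zero-filter limit}, arXiv:2302.03889, 2023.

\bibitem{CCMS} M. Colombo, G. Crippa, E. Marconi and L. V. Spinolo,
\emph{Nonlocal traffic models with general kernels: singular limit, entropy
admissibility, and convergence rate}, arXiv:2206.03949, 2022.

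\bibitem{CCS} M. Colombo, G. Crippa and L. V. Spinolo, \emph{On multidimensional
nonlocal conservation laws with $BV$ kernels}, arXiv:2408.02423, 2024.

\bibitem{CT} M. G. Crandall and L. Tartar, \emph{Some relations between
nonexpansive and order preserving mappings}, Proc. Amer. Math. Soc., 78 (1980),
385--390.

\bibitem{DFR} M. Di Francesco, S. Fagioli and E. Radici, \emph{Measure solutions,
smoothing effect, and deterministic particle approximation for a conservation law
with nonlocal flux}, arXiv:2406.03837, 2024.

\bibitem{DR} M. Di Francesco and M. D. Rosini, \emph{Rigorous derivation of
nonlinear scalar conservation laws from follow-the-leader type models via many
particle limit}, Arch. Ration. Mech. Anal., 217 (2015), 831--871.

\bibitem{GR} P. Goatin and F. Rossi, \emph{A traffic flow model with non-smooth
metric interaction: well-posedness and micro-macro limit}, Commun. Math. Sci., 15
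(2017), 261--287; arXiv:1510.04461.

\bibitem{GS} P. Goatin and S. Scialanga, \emph{Well-posedness and finite volume
approximations of the LWR traffic flow model with non-local velocity}, Netw.
Heterog. Media, 11 (2016), 107--121.

\bibitem{KP17} A. Keimer and L. Pflug, \emph{Existence, uniqueness and regularity
results on nonlocal balance laws}, J. Differential Equations, 263 (2017),
4023--4069.

\bibitem{KP26} A. Keimer and L. Pflug, \emph{Nonlocal approximation principle for
entropy solutions of scalar conservation laws}, arXiv:2605.00635, 2026.

\end{thebibliography}

\end{document}
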